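\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bW}{\mathbb W}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{|0\rangle}
\newcommand{\cov}{\langle 0|}
\newcommand{\hS}{\widehat S}
\newcommand{\hb}{\hat\beta}
\newcommand{\hc}{\hat c}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Classification of solutions of 3D reflection equation]
{Classification of Solutions of 3D Reflection Equation\\ for the $q$-Oscillator Model}
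\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple weight-conserving solutions $K$ of the three-dimensional reflection equation whose bulk operator is the $q$-oscillator solution of the tetrahedron equation. The boundary may carry any graded space with a unique vacuum and finite-dimensional components. Up to a twist, the solutions are in bijection with $R$-matrices of Birman--Murakami--Wenzl type. The Kuniba--Okado solutions of types C and B correspond to dimensions zero and one. Higher dimensions give infinitely many new solutions, including continuous families with a finite-dimensional boundary space. Their existence is deduced from the tetrahedron equation by interpolation in the rank of the orthogonal group.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Background}

The tetrahedron equation (TE) \cite{Z80} and the three-dimensional reflection equation (3DRE) \cite{IK97} are integrability conditions for the bulk and the boundary of a three-dimensional lattice model. We use them in the same form as \cite{IK25}:
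\begin{align}
R_{124}R_{135}R_{236}R_{456}&=R_{456}R_{236}R_{135}R_{124},\label{te}\\
R_{124}K_{1356}R_{178}R_{258}K_{2379}K_{4689}R_{457}
&=R_{457}K_{4689}K_{2379}R_{258}R_{178}K_{1356}R_{124}.\label{re}
\end{align}
A basic solution of the TE is the $q$-oscillator $R$ of \cite{KV94,BS06}.

Solutions of the 3DRE have been found case by case. Kuniba and Okado obtained two companions of this $R$ from the quantized coordinate rings of types C and B \cite{KO12,KO13}. Yoneyama found analogues for quantum superalgebras of type B \cite{Y21}. Quantum cluster algebras of type C gave solutions in the $q$-Weyl algebra \cite{IKT,IK25}. In the last of these papers, Inoue and Kuniba stress how few solutions are known. They expect theirs to be characterized by a quantized reflection equation and to specialize to that of \cite{KO12}.

All these constructions start from a Dynkin diagram. They leave open which boundaries a given bulk admits, and we know of no classification result for the 3DRE. This paper answers the question for the $q$-oscillator bulk, assuming no algebraic structure on the boundary.

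\subsection{Classification of solutions to 3DRE}\label{ss:main}

Throughout, $q\in\C^\times$ is not a root of unity and $z=q-q^{-1}$. The operator $R$ acts on three copies of the Fock space $F=\bigoplus_{n\ge0}\C|n\rangle$; see \S\ref{ss:R}.

A \emph{boundary space} is a graded space $V=\bigoplus_{n\ge0}V_n$ with $\dim V_n<\infty$ and $V_0=\C\vac$. We write $h$ for the degree operator on $F$ and on $V$. A \emph{solution} is an invertible operator $K$ on $F\ot V\ot F\ot V$ that fixes the vacuum, obeys
\begin{equation}\label{cons}
[K,\,h_1+h_2+h_3]=[K,\,-h_1+h_3+h_4]=0,
\end{equation}
and satisfies \eqref{re} with $V$ in the positions $3,6,9$. These are the conservation laws of \cite{KO13}, and also those of \cite{KO12} when the boundary is graded by twice the occupation number.

An isomorphism of solutions is a graded isomorphism of boundary spaces that fixes $\vac$ and intertwines the operators. If $\psi$ is an automorphism of $K$, the \emph{twist} $K^\psi=\psi_4K\psi_2^{-1}$ is again a solution (Lemma \ref{le:twist}). We call $K$ \emph{simple} if it neither restricts to a proper graded subspace $V'\ni\vac$ nor descends to a quotient $V/N$ by a nonzero graded subspace $N\subset V_{>0}$.

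A \emph{BMW datum} $\D=(X,S,b,c,r)$ consists of a finite-dimensional space $X$, possibly zero, together with $S\in GL(X\ot X)$, $b:X\ot X\to\C$, $c:\C\to X\ot X$ and $r\in\C^\times$, such that
\begin{gather}
(b\ot1)(1\ot c)=1=(1\ot b)(c\ot1),\label{B1}\\
S_1S_2S_1=S_2S_1S_2,\qquad (b\ot1)S_2S_1=1\ot b,\label{B2}\\
S^{-1}-S=z(1-cb),\qquad bS=rb,\qquad bc=1+(r-r^{-1})/z.\label{B3}
\end{gather}
Here $S_i$ acts on the factors $i,i+1$. Thus $S$ is a constant $R$-matrix of Birman--Murakami--Wenzl type \cite{BW89,M87,IOP}, given with its cup and cap.

Our main result is the following (Theorem \ref{th:main}).

\medskip\noindent
\textbf{Theorem}.
{\em Every BMW datum $\D$ determines a simple solution $K_\D$ with $V_1=X$ and with automorphism group $\Aut\D$. The assignment $(\D,\psi)\mapsto K_\D^\psi$ is a bijection from the isomorphism classes of pairs with $\psi\in\Aut\D$ to the isomorphism classes of simple solutions of the 3DRE. Every solution has a canonical simple subquotient.}
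\medskip

The datum is visible in the lowest matrix elements of $K_\D$. For example, the diagonal block on $\vac\ot X\ot\vac\ot X$ is $-qP(S+z)$, where $P$ is the flip. So a finite matrix solving the two-dimensional equations \eqref{B1}--\eqref{B3} determines the whole three-dimensional operator. In \S\ref{sec:ex} we draw three consequences.
\begin{itemize}
\item Up to twist, exactly four simple solutions have $\dim V_1\le1$. They are the trivial one and those of types C, B and $\mathfrak{osp}(1|2n)$.
\item There are simple solutions with $\dim V=d$ for every $d\ge4$. For $d\ge6$ they come in continuous families.
\item For every solution, $\langle0,0,1,0|K|0,0,1,0\rangle$ belongs to $\pm q^\Z$.
\end{itemize}

\subsection{Method}

The 3DRE conserves $h_1+h_2+h_3+h_5+h_7$. In the sector where this equals one, it becomes an equation $LGLG\,K=K\,GLGL$ in which $G$ is itself a block of $K$. This is a vector form of the quantized reflection equation of Kuniba and Pasquier \cite{KP18}. Its lowest components force $G$ to satisfy $RTT$ relations in the sense of \cite{FRT}, and they force the relations \eqref{B1}--\eqref{B3}.

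For the converse we start from $K=1$. Fusing it repeatedly with bulk operators produces the data of the orthogonal groups $O(2N)$. We show that the vacuum expectation values of products of $G$ are universal combinations of tangles, with coefficients in $\C[r^{\pm1}]$. An identity among them that holds for all $N$ therefore holds for every datum. This is interpolation in the spirit of Deligne \cite{D07}. We then rebuild $V$, $G$ and $K$ from the expectation values. The 3DRE follows from irreducibility, as in \cite{KV94,KO12}; Lemma \ref{le:stable} replaces Soibelman's theorem \cite{So91}, which is not available here.

In particular, the solutions of types B and C are recovered from the TE alone. A different passage from bulk to boundary, for set-theoretical maps, is due to Yoneyama \cite{Y21b}.

\subsection{Outlook}

We do not list the BMW data, describe the extensions that give nonsimple solutions, or treat roots of unity. The operators of \cite{IKT,IK25} have no vacuum and are not covered by the theorem. Corollary \ref{co:small} shows that one matrix element suffices to identify a Fock specialization of the operator of \cite{IK25} with that of \cite{KO12}, provided it is a solution in our sense. We do not construct this specialization.

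\subsection{Outline of the paper}

In \S\ref{sec:basic} we fix the notation. In \S\ref{sec:qre} we derive the quantized reflection equation and define fusion. In \S\ref{sec:datum} we extract a BMW datum from a solution. In \S\ref{sec:G} we construct $G$ from a datum. In \S\ref{sec:K} we construct $K$ and prove the theorem. Examples are in \S\ref{sec:ex}. Appendix \ref{app} proves the interpolation lemma.

\section{Basics of $R$-operator and notations}\label{sec:basic}

\subsection{$R$-operator}\label{ss:R}

On $F$ put $a^+|n\rangle=|n+1\rangle$, $a^-|n\rangle=(1-q^{2n})|n-1\rangle$ and $k=q^h$. The operator $R$ is given by $R|i,j,p\rangle=\sum R^{lmn}_{ijp}|l,m,n\rangle$, where
\[
R^{lmn}_{ijp}=\delta^{l+m}_{i+j}\delta^{m+n}_{j+p}\sum_{\lambda+\mu=m}(-1)^\lambda
q^{i(n-j)+(p+1)\lambda+\mu(\mu-p)}\frac{(q^2;q^2)_{n+\mu}}{(q^2;q^2)_n}
\binom i\mu_{q^2}\binom j\lambda_{q^2}.
\]
We use only the following facts \cite[\S2]{KO12}. The operator $R$ satisfies \eqref{te}, conserves $h_1+h_2$ and $h_2+h_3$, and obeys
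\begin{equation}\label{Rsym}
R^{-1}=R,\qquad R_{123}=R_{321}.
\end{equation}
It is the identity on the sector $h_1+h_2=0$. On the sector $h_1+h_2=1$, with ordered basis $|1,0\rangle,|0,1\rangle$, it is
\[
L=\begin{pmatrix}k&a^+\\a^-&-qk\end{pmatrix},\qquad L^2=1.
\]
Let $L^{ij}$ act as $L$ on the $i$th and $j$th basis vectors of $\C^3$ and trivially on the third. The sector $h_1+h_2+h_3=1$ of \eqref{te} reads
\begin{equation}\label{RLLL}
L^{12}_4L^{13}_5L^{23}_6\,R_{456}=R_{456}\,L^{23}_6L^{13}_5L^{12}_4.
\end{equation}

\subsection{Operator-valued matrices}\label{ss:mat}

Let $A\in\End(W\ot Y)$ with $\dim W<\infty$. We regard $A$ as a matrix on $W$ whose \emph{entries} act on $Y$. A subspace of $Y$ is \emph{$A$-stable} if all entries preserve it, and $A$ is \emph{irreducible} if only $0$ and $Y$ are stable.

Let $A^{(m)}\in\End(W^{\ot m}\ot Y)$ be the product of $m$ copies of $A$, where the $i$th from the left acts on the $i$th factor $W$. If $Y$ has a vacuum, we put $\langle A\rangle=\cov A\vac$. All our spaces have countable dimension, so the following standard facts apply.
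\begin{itemize}
\item[(F1)] If a set of operators acts irreducibly on $Y$, every subspace of $Y\ot Y'$ stable under it has the form $Y\ot U$. This follows from Schur's lemma and the density theorem.
\item[(F2)] If $A,A'$ are irreducible and $\langle A^{(m)}\rangle=\langle A'^{(m)}\rangle$ for all $m$, a unique isomorphism fixes the vacuum and intertwines their entries. Indeed, in both modules the annihilator of $\vac$ in the free algebra on the entries is $\{v\mid\langle uv\rangle=0\text{ for all }u\}$.
\end{itemize}

\subsection{Boundary operators}

For a finite-dimensional space $X$, put $W=W(X)=\C e_-\oplus X\oplus\C e_+$. The three summands have \emph{weights} $-1,0,1$. A \emph{boundary operator} is an invertible $G\in\End(W\ot V)$ that conserves the sum of weight and degree. Its blocks are $G_{ij}$ with $i,j\in\{-,0,+\}$. The blocks $G_{i,\pm}$ form its \emph{outer columns}, and the blocks $G_{\pm,j}$ its \emph{outer rows}. Let $\sigma$ exchange $e_\pm$ and fix $X$. We always write
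\[
\Gamma=G\sigma,\qquad\text{so that the entries of }\Gamma_{ij}=G_{i,-j}\text{ have degree }-i-j.
\]

Put $\bW_n=X\oplus\bigoplus_{i=1}^n(\C e_{-i}\oplus\C e_i)$ and identify $\bW_1$ with $W$. For $i>j>0$ we define three matrices on $\bW_n$:
\begin{align*}
L^{[i-j]}&\text{ acts as $L$ on }(e_{-i},e_{-j})\text{ and on }(e_j,e_i),\\
L^{[i+j]}&\text{ acts as $L$ on }(e_{-i},e_{j})\text{ and on }(e_{-j},e_i),\\
G^{[i]}&\text{ acts as $G$ on }(e_{-i},X,e_i)\quad(\text{here }i=1\text{ is allowed}).
\end{align*}
Each is the identity on the remaining summands. A subscript shows where the entries act.

The product $M=M(G)=L_1^{[2-1]}G_2^{[2]}L_3^{[2+1]}$ acts on $\bW_2\ot Z$, where $Z=F\ot V\ot F$. In the order $e_{-2},e_{-1},X,e_1,e_2$ it is
\begin{equation}\label{M}
\text{\scriptsize$\setlength{\arraycolsep}{2.5pt}
\begin{pmatrix}
k_1G_{--}k_3& k_1G_{-+}a_3^-+a_1^+k_3& k_1G_{-0}& k_1G_{--}a_3^+& a_1^+a_3^+-qk_1G_{-+}k_3\\[1mm]
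a_1^-G_{--}k_3& a_1^-G_{-+}a_3^--qk_1k_3& a_1^-G_{-0}& a_1^-G_{--}a_3^+& -qa_1^-G_{-+}k_3-qk_1a_3^+\\[1mm]
G_{0-}k_3& G_{0+}a_3^-& G_{00}& G_{0-}a_3^+& -qG_{0+}k_3\\[1mm]
a_1^+G_{+-}k_3+k_1a_3^-& a_1^+G_{++}a_3^-& a_1^+G_{+0}& a_1^+G_{+-}a_3^+-qk_1k_3& -qa_1^+G_{++}k_3\\[1mm]
a_1^-a_3^--qk_1G_{+-}k_3& -qk_1G_{++}a_3^-& -qk_1G_{+0}& -qk_1G_{+-}a_3^+-qa_1^-k_3& q^2k_1G_{++}k_3
\end{pmatrix}$}.
\end{equation}
We grade $Z$ by the \emph{level} $h_1+h_2+h_3$. Then $M$ is again a boundary operator, with $W$ in place of $X$. The level one part of $Z$ is $W(V_1)$, where $e_-=|1,0,0\rangle$ and $e_+=|0,0,1\rangle$.

\section{Quantized reflection equation from 3DRE}\label{sec:qre}

\subsection{Levels zero and one}

Let $K$ be invertible and satisfy \eqref{cons}, and write $K|_n$ for its restriction to level $n$. Then $K|_0$ is a graded automorphism of $V$, and $K|_1$ is a boundary operator on $W(V_1)\ot V$. Every factor of \eqref{re} conserves $\ell=h_1+h_2+h_3+h_5+h_7$.

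\begin{lemma}\label{le:twist}
A twist of a solution is a solution. Every solution is, in a unique way, a twist of a solution with $K|_0=1$.
\end{lemma}

\begin{proof}
Suppose that $\psi_2\psi_4$ commutes with $K$. Passing to $K^\psi$ multiplies each side of \eqref{re} by $\psi_6\psi_9^2$ on the left and by $\psi_3^{-2}\psi_6^{-1}$ on the right. The sector $\ell=0$ of \eqref{re} says that $K|_0$ is an automorphism of $K$. Finally $K^\psi|_0=\psi\,K|_0$.
\end{proof}

For a boundary operator $G$, the \emph{quantized reflection equation} is
\begin{equation}\label{qre}
TK=KT',\qquad T=L_1^{[2-1]}G_2^{[2]}L_3^{[2+1]}G_4^{[1]},\qquad
T'=G_4^{[1]}L_3^{[2+1]}G_2^{[2]}L_1^{[2-1]}.
\end{equation}
Let $\sigma$ act on $\bW_2$ by exchanging $e_{\pm1}$, and let $P_{13}$ exchange the two Fock spaces. Then $L_3^{[2+1]}G_2^{[2]}L_1^{[2-1]}=\sigma P_{13}MP_{13}\sigma$. Hence \eqref{qre} is equivalent to
\begin{equation}\label{qre2}
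M\,(G_4^{[1]}\sigma)\,(KP_{13})=(KP_{13})\,(G_4^{[1]}\sigma)\,M.
\end{equation}
We call an invertible $K$ \emph{admissible} if it satisfies \eqref{cons}, $K|_0=1$, and \eqref{qre} with $G=K|_1$.

\begin{proposition}\label{pr:qre}
Every solution with $K|_0=1$ is admissible.
\end{proposition}

\begin{proof}
In the sector $\ell=1$, identify an excitation in position $1,2,3,7,5$ with $e_{-2},e_{-1},V_1,e_1,e_2$, respectively. By \S\ref{ss:R},
\begin{equation}\label{sector}
\begin{aligned}
R_{124}R_{457}=R_{457}R_{124}&=L_4^{[2-1]},&K_{1356}&=G_6^{[2]},\\
R_{178}R_{258}=R_{258}R_{178}&=L_8^{[2+1]},&K_{2379}&=G_9^{[1]}
\end{aligned}
\end{equation}
on this sector. Multiplying \eqref{re} by $R_{457}$ on the left and on the right gives \eqref{qre}.
\end{proof}

\subsection{Monodromy of rank three}

Define matrices on $\bW_3$ by
\[
(\cL_1,\dots,\cL_9)=\bigl(L_1^{[3-2]},L_2^{[3-1]},G_3^{[3]},L_4^{[2-1]},L_5^{[3+2]},G_6^{[2]},L_7^{[3+1]},L_8^{[2+1]},G_9^{[1]}\bigr).
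\]

\begin{lemma}\label{le:moves}
If $G$ and $K$ satisfy \eqref{qre}, then each side $\Omega$ of \eqref{re} satisfies $\cL_1\cdots\cL_9\,\Omega=\Omega\,\cL_9\cdots\cL_1$.
\end{lemma}

\begin{proof}
Each factor $K_{ijlm}$ of \eqref{re} satisfies $\cL_i\cL_j\cL_l\cL_mK_{ijlm}=K_{ijlm}\cL_m\cL_l\cL_j\cL_i$ by \eqref{qre}. For $ijl=124,178,258,457$ we similarly have $\cL_i\cL_j\cL_lR_{ijl}=R_{ijl}\cL_l\cL_j\cL_i$. Indeed, this is \eqref{RLLL} on the respective triples
\[
(e_{-3},e_{-2},e_{-1}),\quad(e_{-3},e_{-2},e_1),\quad(e_{-3},e_{-1},e_2),\quad(e_{-2},e_{-1},e_3).
\]
On the complementary triples it is \eqref{RLLL} combined with \eqref{Rsym}, and on $X$ it is trivial. Also $\cL_i$ and $\cL_j$ commute for $ij=19,26,34,38,59,67$.

Write a product of the $\cL_i$ as its word of indices. Moving the factors of $\Omega$ through it, from the leftmost one on, reverses the underlined subwords:
\begin{align}
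&\underline{124}356789\to42\underline{1356}789\to42653\underline{178}9\to46\underline{258}3719\notag\\
&\qquad\to4685\underline{2379}1\to\underline{4689}57321\to986\underline{457}321\to987654321,\label{chain}\\
&123\underline{457}689\to12375\underline{4689}\to1\underline{2379}5864\to9173\underline{258}64\notag\\
&\qquad\to9\underline{178}35624\to987\underline{1356}24\to987653\underline{124}\to987654321.\notag
\end{align}
Words are taken up to commutation. The two chains correspond to the two sides of \eqref{re}.
\end{proof}

\subsection{Fusion}

\begin{proposition}\label{pr:fusion}
Let $K$ be admissible and $G=K|_1$. Regard
\[
K'=R_{457}R_{124}K_{1356}R_{178}R_{258}
\]
as an operator on $F\ot Z\ot F\ot Z$, whose four factors occupy the positions $1$, $237$, $5$, $468$. Then $K'$ is admissible and $K'|_1=M(G)$.
\end{proposition}

\begin{proof}
Each factor conserves $\ell$ and $-h_1+h_5+h_4+h_6+h_8$, so \eqref{cons} holds. Clearly $K'|_0=1$, and $K'|_1=M(G)$ by \eqref{sector}. The matrices $T$ and $T'$ formed from $M(G)$ are the words $12375468$ and $46852371$. The factor $R_{457}$ turns the former into $12345678$. The first four steps of \eqref{chain}, with $9$ deleted, turn this into the latter.
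\end{proof}

The operator $K^0=1$ with $V=\C$ is admissible. In this case $\bW_2=\C^2\ot\C^2$, and $L_1^{[2-1]}$ and $L_3^{[2+1]}$ act on different factors. Repeated fusion gives admissible operators $K^N$ for all $N\ge0$.

\section{BMW datum from $K$-operator}\label{sec:datum}

In this section $K$ is admissible. We often omit $\ot$ between vectors.

\subsection{$RTT$ relations}

Define $\pi\in\End(V_1)$ by $(K|_1)_{-0}(x\ot\vac)=\pi x$, and put $X=\pi V_1$.

\begin{lemma}\label{le:pi}
We have $\pi^2=\pi$. The operator $K|_1$ is the direct sum of its restrictions to $W(X)\ot V$ and $\ker\pi\ot V$. The first restriction $G$ satisfies
\begin{equation}\label{low1}
\langle G\rangle=\diag(1,-q,\kappa),\qquad G_{-0}(x\ot\vac)=x,\qquad G_{0-}x=(1-q^2)\,x\ot\vac
\end{equation}
for $x\in X$, where $\kappa=\langle0,0,1,0|K|0,0,1,0\rangle$.
\end{lemma}

\begin{proof}
In this proof let $G$ denote all of $K|_1$. In \eqref{qre2}, the operator $KP_{13}$ is $1$ at level zero and $\Gamma$ at level one. Put $\kappa_0=\langle G_{--}\rangle$ and $d=\langle G_{00}\rangle$, and define $\pi'$ by $G_{0-}v=(1-q^2)\pi'v\ot\vac$ for $v\in V_1$.

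Take the following blocks of \eqref{qre2}: from $\bW_1$ to $e_{-2}$ at level zero, from $e_{-2}$ to $\bW_1$ at level one, and from $\bW_1$ to $\bW_1$ at level zero. By \eqref{M}, they say that $\Gamma$ commutes with
\[
\diag(1,\pi,\kappa_0),\qquad\diag(\kappa_0,\pi',1),\qquad\diag(1,-q^{-1}d,1).
\]
The vector $e_-\ot\vac$ spans its weight space, so $\kappa_0\ne0$. Since $\langle\Gamma_{-+}\rangle=\kappa_0$, the first commutation gives $\kappa_0=1$.

If $\diag(1,p,1)$ commutes with $\Gamma$, the blocks $\Gamma_{-0}$ and $\Gamma_{0+}$ give $\pi p=\pi$ and $p\pi'=\pi'$. Taking $p=\pi$ and $p=\pi'$ yields $\pi^2=\pi=\pi'$. Taking $p=-q^{-1}d$ yields $d\pi=-q\pi$. The claims follow.
\end{proof}

From now on $W=W(X)$ and $G$ is this restriction. Define $c\in X\ot X$, $\beta:X\ot X\to\C$ and $S\in\End(X\ot X)$ by
\begin{equation}\label{low2}
G_{0+}\vac=Pc,\qquad G_{+0}(xy)=(1-q^2)\beta(xy)\vac,\qquad G_{00}(xy)=-qP(S+z)(xy).
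\end{equation}
Here $x,y\in X$, and outputs in $V_1$ are projected to $X$ by $\pi$. We extend these tensors to $W$ by
\begin{equation}\label{hatcb}
\hc=e_+e_-+c+\kappa\,e_-e_+,\qquad \hb=e_+^*e_-^*+\beta+\kappa\,e_-^*e_+^*,
\end{equation}
and, for $w$ of weight $j$, by
\begin{equation}\label{hatS}
\begin{aligned}
\hS(e_+w)&=q^{-j}we_+,&\hS(we_-)&=q^je_-w,\\
\hS(e_-x)&=xe_--z\,e_-x,&\hS(xe_+)&=e_+x-z\,xe_+,\\
\hS(xy)&=S(xy)+z\beta(xy)\,e_-e_+,\quad&\hS(e_-e_+)&=q\,e_+e_-+zc+z(\kappa-1)\,e_-e_+.
\end{aligned}
\end{equation}
This has the familiar block form of the orthogonal $R$-matrix under $\mathfrak{so}_{n+2}\supset\mathfrak{so}_n$.

Let $\hS^\circ$ equal $S$ on $X\ot X$ and $uw\mapsto q^{-ij}wu$ on the other blocks, where $u,w$ have weights $i,j$. Picture $\hS$ as a crossing. Then \eqref{hatS} has the following triangularity:
\begin{equation}\label{tri}
\begin{gathered}
\hS^\circ\text{ preserves the weight of the strand that enters on the left,}\\
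\text{and }\hS-\hS^\circ\text{ strictly raises it.}
\end{gathered}
\end{equation}

\begin{lemma}\label{le:RTT}
The following relations hold:
\begin{equation}\label{RTT}
\hS\,\Gamma^{(2)}=\Gamma^{(2)}\hS,\qquad\Gamma^{(2)}\hc=\hc,\qquad\hb\,\Gamma^{(2)}=\hb.
\end{equation}
\end{lemma}

\begin{proof}
Take three further blocks of \eqref{qre2}: from $\bW_1$ to $\bW_1$ at level one, from $e_2$ to $\bW_1$ at level zero, and from $\bW_1$ to $e_2$ at level one. By Lemma \ref{le:pi} we may project them to $W\ot W$. By \eqref{M}, \eqref{low1} and \eqref{low2}, the corresponding blocks of $M$ are
\begin{equation}\label{blocks}
-qP(\hS+z),\qquad-qP\hc,\qquad-q(1-q^2)\hb.
\end{equation}
On $W\ot W\ot V$, the product $(G^{[1]}_4\sigma)(KP_{13})$ is $\Gamma^{(2)}$, and the product in the other order is $P\Gamma^{(2)}P$. On $e_2$ at level zero both products are $1$. This gives \eqref{RTT}.
\end{proof}

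\subsection{The BMW relations}

Call $\Phi:W^{\ot m}\to W^{\ot l}$ an \emph{intertwiner} if $\Phi\,\Gamma^{(m)}=\Gamma^{(l)}\Phi$. Composites and tensor products of intertwiners are intertwiners.

\begin{lemma}\label{le:test}
An intertwiner that vanishes on $e_+\ot W^{\ot(m-1)}$ is zero.
\end{lemma}

\begin{proof}
Let $W'=\{w\mid\Phi(w\ot W^{\ot(m-1)})=0\}$. Since $\Gamma^{(m-1)}$ is invertible, $\Gamma$ preserves $W'\ot V$. By \eqref{low1}, the vacuum components of $\Gamma(e_+\ot\vac)$ and $\Gamma(e_+\ot x)$ are $e_-$ and $(1-q^2)x$. Hence $e_+\in W'$ implies $W'=W$.
\end{proof}

The identities below are immediate from \eqref{hatcb} and \eqref{hatS} when the first input is $e_+$. By Lemma \ref{le:test} they hold in general:
\begin{gather}
(\hb\ot1)(1\ot\hc)=\kappa=(1\ot\hb)(\hc\ot1),\label{I1}\\
\hS_1\hS_2\hS_1=\hS_2\hS_1\hS_2,\qquad(\hb\ot1)\hS_2\hS_1=1\ot\hb,\label{I2}\\
\hS^2+z\hS-1=qz\,\hc\hb,\qquad\hb\hS=q\kappa\,\hb.\label{I3}
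\end{gather}
Applying $\hb$ to the first identity in \eqref{I3} gives
\begin{equation}\label{loop}
q^2\kappa^2+qz\kappa-1=qz\,\hb\hc=qz(1+\beta c+\kappa^2).
\end{equation}

\begin{lemma}\label{le:kappa}
We have $\kappa\ne0$.
\end{lemma}

\begin{proof}
Suppose $\kappa=0$, and put $H=\hS+z$. Then $\hb\hc=-1/(qz)$ by \eqref{loop}. The intertwiners $(1\ot\hb)\hS_1(1\ot\hc)$ and $(\hb\ot1)\hS_2(\hc\ot1)$ multiply $e_+$ by $q^{-1}$ and by $-z\hb\hc=q^{-1}$, respectively. So both equal $q^{-1}$. The first gives
\begin{equation}\label{ptr}
(1\ot\hb)H_1(1\ot\hc)=0.
\end{equation}
The second, with \eqref{I2} and \eqref{I3}, gives
\[
(1\ot\hb)H_1=(\hb\ot1)\hS_2\bigl(1+qz\,\hc\hb\ot1\bigr)=(\hb\ot1)H_2.
\]
Therefore the pairing $B=\hb(1\ot\hb\ot1)$ on $W^{\ot2}\ot W^{\ot2}$ satisfies $BH_1=(\hb\ot\hb)H_2=BH_3$. In particular $H$ preserves the left radical of $B$.

Let $W^\circ$ be the left radical of $\hb$ and put $\overline W=W/W^\circ$. We have shown that $H$ descends to $\overline W\ot\overline W$. By \eqref{I1}, $\hc\in W\ot W^\circ$. So on $\overline W\ot\overline W$ we have $H=\hS^{-1}$ and $H^2=zH+1$. Thus the $H_i$ represent the Hecke algebra of $\mathfrak S_n$ on $\overline W^{\ot n}$.

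Closing the last strand with $\hc$ and $\hb$ defines a bimodule map $\epsilon:\End(\overline W^{\ot n})\to\End(\overline W^{\ot(n-1)})$. It sends $1$ to a nonzero scalar, and it kills $H_{n-1}$ by \eqref{ptr}. Every $w\ne1$ has a reduced word in which the largest generator occurs once. Hence $\epsilon^n(H_w)=0$ for $w\ne1$. This is a nonzero multiple of the canonical trace of the Hecke algebra, for which $\{H_w\}$ and $\{H_{w^{-1}}\}$ are dual bases. The representation is therefore faithful, and $n!\le(\dim W)^{2n}$ for all $n$. This is impossible.
\end{proof}

\begin{proposition}\label{pr:datum}
With $b=\beta/\kappa$ and $r=\kappa/q$, the tuple $\D(K)=(X,S,b,c,r)$ is a BMW datum.
\end{proposition}

\begin{proof}
Restricting \eqref{I1} to $X$ gives \eqref{B1}. Next take the blocks of \eqref{I2} with all inputs and outputs in $X$. By \eqref{tri}, the weight of the leftmost strand cannot decrease. It is zero at both ends, so only $\hS^\circ$ contributes at its crossings. The same then holds at the remaining crossing of the braid relation. This gives \eqref{B2}.

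The blocks of \eqref{I3} on $X\ot X$ are
\[
S^2+z^2c\beta+zS-1=qz\,c\beta,\qquad\beta S+z\kappa\beta=q\kappa\beta.
\]
The second says $bS=rb$. The first then becomes $(S+z-z\,cb)S=1$. Finally \eqref{loop} gives $z\,bc=z+r-r^{-1}$.
\end{proof}

Put $\D_N=\D(K^N)$. If $\pi=1$ for $K$, then \eqref{M} and \eqref{blocks} show that the fused operator $K'$ has
\begin{equation}\label{fusedD}
\pi=1,\qquad X'=W,\qquad S'=\hS,\qquad c'=-q\hc,\qquad\beta'=-q\hb,\qquad\kappa'=q^2\kappa.
\end{equation}
Hence $\D_N$ has $\dim X=2N$ and $r=q^{2N-1}$.

\section{Boundary operator from BMW datum}\label{sec:G}

Let $\D$ be any BMW datum. Put $\kappa=qr$ and $\beta=\kappa b$, and define $\hc,\hb,\hS$ by \eqref{hatcb} and \eqref{hatS}. By \eqref{tri}, $\hS$ is invertible.

A \emph{$\D$-operator} is an operator $G$ on $W\ot V$ that conserves the sum of weight and degree, satisfies \eqref{RTT}, and has $\langle G\rangle=\diag(1,-q,\kappa)$. It is invertible, because the relations with $\hb$ and $\hc$ provide a left and a right inverse of $\Gamma$. In this section we do not assume $\dim V_n<\infty$. By \S\ref{sec:datum}, an admissible $K$ gives a $\D(K)$-operator.

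\subsection{Vacuum expectation values}

The next lemma is an analogue of the coproduct formula for the quantum Weyl group \cite{KR90,LS90}.

\begin{lemma}\label{le:amp}
For any $\D$-operator, $A_m=\langle\Gamma^{(m)}\rangle$ is given by $A_1=\diag(1,-q,\kappa)\,\sigma$ and
\begin{equation}\label{amp}
A_m=(A_{m-1}\ot A_1)\,\hS^\circ_{m-1}\cdots\hS^\circ_1\,\bigl(\hS_{m-1}\cdots\hS_1\bigr)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=\hS_{m-1}\cdots\hS_1$. By \eqref{RTT}, $YA_m=A_mY$. Consider a nonzero block in which the first input has weight $j$ and the last output has weight $i$. For reasons of degree, $\cov\Gamma_{st}=0$ if $s<-t$, and $\Gamma_{st}\vac=0$ if $s>-t$. With \eqref{tri}, the first fact gives $i\ge-j$ in $YA_m$, and the second gives $i\le-j$ in $A_mY$. So only blocks with $i=-j$ occur. In such a block of $A_mY$, every crossing contributes through $\hS^\circ$, and the last $\Gamma$ maps the vacuum to the vacuum. This is \eqref{amp}.
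\end{proof}

\subsection{The space generated by the vacuum}

Let $\cA$ be the algebra generated by the entries of a $\D$-operator $G$.

\begin{lemma}\label{le:str}
\begin{itemize}
\item[(i)] On $\cA\vac$ we have $G_{--}=q^h$ and $G_{++}=\kappa q^h$.
\item[(ii)] The outer columns alone generate $\cA\vac$ from $\vac$, and $\cov\cA$ from $\cov$. So do the outer rows. The graded components of $\cA\vac$ are finite-dimensional.
\item[(iii)] The map $x\mapsto G_{-0}(x\ot\vac)$ identifies $X$ with the degree one part of $\cA\vac$. Under this identification \eqref{low1} and \eqref{low2} hold.
\end{itemize}
\end{lemma}

\begin{proof}
For a covector $\xi$ supported in weight $i$, \eqref{hatS} gives
\begin{equation}\label{covec}
(\xi e_-^*)\hS=q^i\,e_-^*\xi,\qquad(e_+^*\xi)\hS=q^{-i}\,\xi e_+^*.
\end{equation}
Evaluate the first relation of \eqref{RTT} between $\xi e_-^*$ and $e_+w$, and between $e_+^*\xi$ and $we_-$. We obtain $G_{\pm\pm}\Gamma_{ij}=q^{-i-j}\Gamma_{ij}G_{\pm\pm}$. This proves (i).

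Write $c=\sum c'c''$. Apply the component $(-,0)$ of $\Gamma^{(2)}\hc=\hc$ to $\vac$. Also apply $\cov$ to the component $(0,+)$ of $\hb\Gamma^{(2)}=\hb$. The results are
\begin{equation}\label{cupcap}
\Gamma_{0-}\vac=\sum c''\ot\Gamma_{-0}(c'\ot\vac),\qquad
\cov\Gamma_{+0}(x\ot v)=\beta\bigl(x\ot\cov\Gamma_{0+}v\bigr).
\end{equation}
Let $\cE$ be the span of all entries of $\Gamma$. Let $\mathcal B_\pm$ be the span of the entries in the column $\pm$ of $\Gamma$, or else of those in the row $\pm$. Since $c$ and $\beta$ are nondegenerate, \eqref{cupcap} gives $\cE\vac=\mathcal B_-\vac$ and $\cov\cE=\cov\mathcal B_+$.

Moreover $\cE\mathcal B_\pm=\mathcal B_\pm\cE$. For columns, apply the first relation of \eqref{RTT} to $e_+w$ and $we_-$ and use the invertibility of $\hS$. For rows, use \eqref{covec} in the same way. Hence $\cE^n\vac=\mathcal B_-^n\vac$ and $\cov\cE^n=\cov\mathcal B_+^n$. The only entry of degree zero in $\mathcal B_-$ is one of the two in (i), and the others have positive degree. This proves (ii).

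The map in (iii) is onto by the row version of this argument. By \eqref{amp},
\[
A_2(e_+x)=-q\,e_-x+(1-q^2)\,xe_-.
\]
This gives injectivity and \eqref{low1}. The first two formulas of \eqref{low2} now follow from \eqref{cupcap}. Finally, evaluate the first relation of \eqref{RTT} between $\xi e_-^*$, with $\xi\in X^*$, and $xy\ot\vac$. We obtain $-qP=G_{00}S+zPc\beta$ on $X\ot X$. By \eqref{B3},
\[
G_{00}=-qP(1+zr\,cb)S^{-1}=-qP(S^{-1}+z\,cb)=-qP(S+z).\qedhere
\]
\end{proof}

\subsection{Existence by interpolation}

A \emph{tangle expression} is a $\C[r^{\pm1}]$-linear combination of composites of $S^{\pm1}$, $b$ and $c$, tensored with identities. For each datum it defines a map $X^{\ot m}\to X^{\ot l}$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{le:int}
A tangle expression that vanishes for all $\D_N$ vanishes for every BMW datum.
\end{lemma}

A block of a map between tensor powers of $W$, or of $\bW_2$, is a map between tensor powers of $X$. The blocks of $\hb$, $\hc$, $\hS$ and $(\hS^\circ)^{\pm1}$ are tangle expressions that do not depend on $\D$. So are those of $\hS^{-1}$, since $(\hS^\circ)^{-1}\hS$ is unipotent by \eqref{tri}. Hence the same is true of the matrices $A_m$ defined by \eqref{amp}.

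\begin{proposition}\label{pr:G}
For every BMW datum $\D$ there is an irreducible $\D$-operator, unique up to isomorphism. Its space $V$ is a boundary space with $V_1=X$. Its outer columns act irreducibly on $V$, and so do its outer rows.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the free algebra on the entries of a matrix $t$ on $W$, graded by $\deg t_{ij}=-i-j$. Define $f:\mathcal F\to\C$ by $f(1)=1$ and $f(t^{(m)})=A_m$, using \eqref{amp}. We claim that:
\begin{itemize}
\item $f$ vanishes in nonzero degrees, and on the two-sided ideal generated by the relations \eqref{RTT} for $t$;
\item $f(uv)=0$ if $\deg v<0$, and $f(uv)=f(u)f(v)$ if $\deg v=0$.
\end{itemize}
Written block by block, these are identities between tangle expressions. They hold for $\D_N$ by Lemma \ref{le:amp}, because $K^N|_1$ is a $\D_N$-operator. By Lemma \ref{le:int} they hold for $\D$.

Put $V=\mathcal F/\{v\mid f(\mathcal Fv)=0\}$, and let $\vac$ be the class of $1$. By the claim, $V$ is nonnegatively graded, $V_0=\C\vac$, and $t$ acts on $V$ as the matrix $\Gamma$ of a $\D$-operator. A stable subspace is graded by Lemma \ref{le:str}(i). By construction, $\mathcal F$ maps any nonzero homogeneous vector to $\vac$. So the operator is irreducible.

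By Lemma \ref{le:str}(ii), the same argument works with the outer columns alone or the outer rows alone. The assertions on $V$ are in Lemma \ref{le:str}. Uniqueness follows from Lemma \ref{le:amp} and (F2).
\end{proof}

\section{3D reflection equation from BMW datum}\label{sec:K}

\subsection{Irreducibility}

\begin{lemma}\label{le:stable}
Let $G$ be a boundary operator for which $G_{--}$ and $G_{++}$ are nonzero multiples of $q^h$. Below we write the two Fock factors first.
\begin{itemize}
\item[(i)] Let $Y$ be a vector space. A subspace of $Z\ot Y$ stable under the outer columns of $M$ has the form $F\ot F\ot U$, where $U\subset V\ot Y$ is stable under the outer columns of $G$. The same holds for rows.
\item[(ii)] A $T$-stable subspace has the form $F\ot F\ot U$, where $U\subset V\ot V$ is stable under the outer columns of $G_2$ and the outer rows of $G_4$. For $T'$ the same holds with rows and columns exchanged.
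\end{itemize}
\end{lemma}

\begin{proof}
(i) We read the entries from \eqref{M}. The entry $M_{-2,-2}$ is a multiple of $q^{h_1+h_2+h_3}$, so the subspace is graded by level. Using $M_{-1,-2}$ and $M_{1,2}$, we see that it is stable under $a_1^\pm k_1^{-1}$. These operators act irreducibly on $F$, so by (F1) the subspace is $F\ot U'$.

The operators $a^+,a^-,k$ are linearly independent. Hence $M_{1,-2}$ and $M_{-1,2}$ show that $U'$ is stable under $a_3^\pm$, $G_{+-}k_3$ and $G_{-+}k_3$. By (F1) again, $U'=F\ot U$. The entries $M_{0,\pm2}$ and $M_{\pm2,\pm2}$ supply the rest of the outer columns of $G$.

For rows, use first $M_{-2,1}$ and $M_{2,-1}$, then $M_{-2,-1}$ and $M_{2,1}$, and then $M_{\pm2,0}$.

(ii) The outer columns of $T$ are those of $M$, so (i) applies. The subspace is then also stable under $L_1^{[2-1]}T=G_2^{[2]}L_3^{[2+1]}G_4^{[1]}$. The rows $-1$ and $1$ of this matrix contain the outer rows of $G_4$, multiplied by $k_3$ and $-qk_3$.

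The outer rows of $T'$ are those of $M$ with the Fock factors exchanged, up to the order of the entries. Apply (i), and then use the columns $\pm1$ of $T'L_1^{[2-1]}$.
\end{proof}

\subsection{$K$-operator}

\begin{proposition}\label{pr:K}
Let $G$ be the irreducible $\D$-operator. A unique operator $K_\D$ fixes the vacuum and satisfies \eqref{qre}. It is a simple solution of the 3DRE, and
\[
K_\D|_0=1,\qquad K_\D|_1=G,\qquad\D(K_\D)=\D.
\]
\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.} By Proposition \ref{pr:G}, Lemma \ref{le:stable}(ii) and (F1), both $T$ and $T'$ are irreducible. The four factors of $T$ have entries acting on different spaces. So $\langle T^{(m)}\rangle$ is the product of their four expectation values, and $\langle T'^{(m)}\rangle$ is the same product in the opposite order. By Lemma \ref{le:amp}, the blocks of these matrices are tangle expressions independent of $\D$.

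For $\D_N$ we have $\langle T^{(m)}\rangle=\langle T'^{(m)}\rangle$, because $K^N$ satisfies \eqref{qre} and fixes $\vac$ and $\cov$. By Lemma \ref{le:int} the equality holds for $\D$. Now (F2) gives an invertible $K=K_\D$, which is unique because the vacuum is cyclic. Corresponding entries of $T$ and $T'$ shift the two quantities in \eqref{cons} by the same amounts. Hence $K$ satisfies \eqref{cons}.

\emph{Low levels.} The block of \eqref{qre2} from $W$ to $W$ at level zero says that $K|_0$ commutes with $\Gamma$. So $K|_0=1$. The block from $W$ to $e_{-2}$ at level zero then says that $(KP_{13})|_1=\Gamma$, that is, $K|_1=G$. Lemma \ref{le:str}(iii) gives $\D(K)=\D$.

\emph{The 3DRE.} Let $\Omega,\Omega'$ be the two sides of \eqref{re}. By Lemma \ref{le:moves}, $\Omega\Omega'^{-1}$ commutes with the entries of $\cL_1\cdots\cL_9$, and it fixes the vacuum. So it suffices to show that this matrix is irreducible. Conjugation by $R_{457}$ turns it into
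\[
(\cL_1\cL_2\cL_3\cL_7\cL_5)(\cL_4\cL_6\cL_8\cL_9)=M(M(G))\,T_{4689}.
\]
The columns $\pm3$ of this product are the outer columns of $M(M(G))$. By Lemma \ref{le:stable}(i), applied twice, they act irreducibly on the tensor product $Y$ of the spaces $1,2,3,7,5$. By (F1), a stable subspace has the form $Y\ot U$. It is also stable under $M(M(G))^{-1}$, so $U$ is $T$-stable. Hence $U$ is zero or everything.

\emph{Simplicity.} Suppose that $K$ restricts to $V'\ni\vac$. Then $Pc=G_{0+}\vac$ lies in $V_1'\ot V_1'$, so $V'_1=X$. Thus $V'$ is $G$-stable and equals $V$. Suppose that $K$ descends to $V/N$. Then $\beta(N_1\ot X)=0$ by \eqref{low2}, so $N_1=0$. Thus $N$ is $G$-stable and equals zero.
\end{proof}

The construction is natural in $\D$, so an automorphism of $\D$ extends to one of $K_\D$. Conversely, an automorphism $\psi$ of $K_\D$ restricts on $V_1$ to an automorphism of $\D(K_\D)=\D$. This restriction determines $\psi$, because $\diag(1,\psi|_X,1)\ot\psi$ commutes with $G$ and the vacuum is cyclic. Thus $\Aut K_\D=\Aut\D$.

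\subsection{Main result: All simple solutions to 3DRE}

\begin{theorem}\label{th:main}
The assignment $(\D,\psi)\mapsto K_\D^\psi$ is a bijection from the isomorphism classes of BMW data with an automorphism to the isomorphism classes of simple solutions. Every solution $K$ has canonical graded subspaces $N\subset V'\subset V$ such that $K$ induces a simple solution on $V'/N$.
\end{theorem}

\begin{proof}
First let $K$ be a solution with $K|_0=1$. It is admissible by Proposition \ref{pr:qre}. Let $\D=\D(K)$, and let $G$ be the $\D$-operator of \S\ref{sec:datum}. By Lemma \ref{le:pi}, $K$ satisfies \eqref{qre} with this $G$. Put
\[
V'=\cA\vac,\qquad N=\{v\in V'\mid\cov\cA v=0\}.
\]
As in the proof of Proposition \ref{pr:G}, $G$ induces the irreducible $\D$-operator on $\overline V=V'/N$.

By Lemmas \ref{le:str} and \ref{le:stable}(ii), the entries of $T$ generate $E=F\ot V'\ot F\ot V'$ from the vacuum. So do those of $T'$. Hence $K$ maps $E$ onto itself.

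Both $T$ and $T'$ are irreducible on $\overline E=F\ot\overline V\ot F\ot\overline V$. So, for either of them, the kernel of $E\to\overline E$ is the largest stable subspace of $E$ killed by $\cov$. Since $\cov K=\cov$, the operator $K$ preserves this kernel. The induced operator on $\overline E$ satisfies \eqref{qre} and fixes the vacuum. It is therefore $K_\D$.

By Lemma \ref{le:twist}, a general solution is $K^\psi$ with $K$ as above. The automorphism $\psi$ preserves $V'$ and $N$, since they are canonically attached to $K$. So $K^\psi$ induces a twist of $K_\D$ on $V'/N$. If $K^\psi$ is simple, then $V'=V$ and $N=0$.

Conversely, $K_\D^\psi$ is simple. Indeed, a subspace to which it restricts, or by which it descends, is preserved by $K_\D^\psi|_0=\psi$, and so has the same property for $K_\D$. Finally, $K_\D^\psi$ determines $\psi$ as its level zero part, and then $\D=\D(K_\D)$.
\end{proof}

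\section{Examples and consequences}\label{sec:ex}

\subsection{Small boundaries}

\begin{corollary}\label{co:small}
Up to isomorphism and twist, exactly four simple solutions have $\dim V_1\le1$. They have
\[
(\dim X,r)=(0,q^{-1}),\quad(0,-q),\quad(1,1),\quad(1,-1).
\]
Let $V$ be the Fock space graded by twice the occupation number. Then every solution on $V$ with $\langle0,0,1,0|K|0,0,1,0\rangle\ne1$ is isomorphic to the second one.
\end{corollary}

\begin{proof}
If $X=0$, the only condition is $1+(r-r^{-1})/z=0$. If $\dim X=1$, then $bc=1$ by \eqref{B1}, and the remaining relations are equivalent to $S=r=\pm1$.

For $(0,-q)$, the relations \eqref{RTT} are those of $SL_{q^2}(2)$. The irreducible $\D$-operator is $L$ with $q$ replaced by $q^2$, acting on the space $V$ in the statement. A solution on this $V$ with $\kappa\ne1$ has $X=0$ and $r=-q$. Its simple subquotient has the same graded dimension as $V$, so it is the solution itself.
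\end{proof}

The first solution is $K=1$. For the second, \eqref{qre} is the intertwining relation for $A_q(C_2)$ that defines the operator of \cite{KO12}, with the tensor factors in the opposite order. For the third and fourth, $\hS$ is the $R$-matrix of $\mathfrak{so}_3$ and of $\mathfrak{osp}(1|2)$, respectively. These are the type B case of \cite{KO13} and a super analogue; cf.\ \cite{Y21}.

\subsection{Finite-dimensional boundaries}

Let $b$ be a nondegenerate bilinear form on $X=\C^n$, $n\ge2$, with Gram matrix $B$. Define $c$ by \eqref{B1}, and assume
\begin{equation}\label{TL}
bc=\operatorname{tr}(B^tB^{-1})=-q^2-q^{-2}.
\end{equation}
The operators $cb$ satisfy the Temperley--Lieb relations; cf.\ \cite{DL90}. They give two BMW data:
\[
S=q^{-1}+q\,cb,\quad r=-q^3,\qquad\text{and}\qquad S=-q-q^{-1}cb,\quad r=q^{-3}.
\]
For antidiagonal $B$, the eigenvalues of $B^tB^{-1}$ are $\lfloor n/2\rfloor$ arbitrary pairs $\lambda_i^{\pm1}$, together with $1$ if $n$ is odd. They are isomorphism invariants, and \eqref{TL} is one equation on them. So each formula for $S$ gives simple solutions with $\lfloor n/2\rfloor-1$ continuous parameters.

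\begin{proposition}
For $S=-q-q^{-1}cb$, the boundary space of $K_\D$ is $\C\oplus X\oplus\C$, in degrees $0,1,2$. Its dimension is $n+2$.
\end{proposition}

\begin{proof}
Here $\kappa=q^{-2}$. Let $u_x$ be the entry of $\Gamma_{-0}$ at $x\in X$, and put $J=\Gamma_{--}q^h$. The components $(-,-)$ of the first two relations in \eqref{RTT} are
\[
(q+q^{-1})u_xu_y=b(xy)\Bigl(z\kappa J-q^{-1}\sum u_{c'}u_{c''}\Bigr),\qquad\sum u_{c'}u_{c''}=-(q^2+\kappa)J.
\]
Hence $u_xu_y=b(xy)J$. By the proof of Lemma \ref{le:str}(ii), the $u_x$ generate $V$ from the vacuum.

Given $x$, choose $y\ne0$ with $b(xy)=0$, and then $w$ with $b(yw)=1$. We get $u_xJ=u_xu_yu_w=0$. So all triple products of the $u_x$ vanish, and $V=\C\vac\oplus X\oplus\C J\vac$. Finally, the component $(+,-)$ of $\Gamma^{(2)}\hc=\hc$ gives
\[
\langle\Gamma_{++}J\rangle=1-(1-q^2)\kappa\,bc-\kappa^2=(1-q^2)(1-\kappa)\ne0.\qedhere
\]
\end{proof}

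To our knowledge, the solutions of this subsection are new for $n\ge3$. Theorem \ref{th:main} also applies to the orthogonal, symplectic and orthosymplectic $R$-matrices, and to their twists of BMW type \cite{IOP}.

\subsection{Quantization of the parameter $\kappa$}

\begin{corollary}
Every solution has $\langle0,0,1,0|K|0,0,1,0\rangle\in\pm q^\Z$.
\end{corollary}

\begin{proof}
This matrix element is unchanged by twisting, and it equals $qr$. If $r\notin\pm q^\Z$, the Markov trace on the BMW algebra with $m$ strands is nondegenerate for all $m$ \cite[\S5]{W90}. The trace can be computed in $\End(X^{\ot m})$ by closing the strands with $b$ and $c$. So the algebra acts faithfully, and $(2m-1)!!\le(\dim X)^{2m}$ for all $m$. This is impossible.
\end{proof}

\appendix

\section{Proof of Lemma \ref{le:int}}\label{app}

The relations \eqref{B1}--\eqref{B3} imply $Sc=rc$ and $(b\ot1)S_2^{\pm1}=(1\ot b)S_1^{\mp1}$. They are thus the defining relations of the Kauffman skein category \cite{T89}; see also \cite[Th.~1.1]{GRS}. By bending legs with \eqref{B1}, we may assume that the expression is a map $\C\to X^{\ot2n}$.

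For a perfect matching $\mu$ of $2n$ points, let $\operatorname{cr}(\mu)$ be its number of crossing pairs. Fix a tangle $T_\mu$ that realizes $\mu$ and is built from $n$ cups and $\operatorname{cr}(\mu)$ crossings $S$. Such a tangle exists by induction, since $\mu$ has two adjacent points that are either joined or lie on crossing arcs. Modulo the relations, every tangle is a $\C[r^{\pm1}]$-linear combination of the $T_\mu$ \cite{T89,M10}. So our expression equals $\sum_\mu p_\mu(r)T_\mu$ for every datum, with Laurent polynomials $p_\mu$ that do not depend on the datum.

We show that the $T_\mu$ are linearly independent for $\D_N$ when $N\ge n$. By \eqref{hatcb}, \eqref{hatS} and \eqref{fusedD}, the space $X$ has a basis $e_{\pm1},\dots,e_{\pm N}$ with the following properties. Call $|i|$ the \emph{colour} of $e_i$.
\begin{itemize}
\item We have $c=\sum\gamma_i\,e_ie_{-i}$ with all $\gamma_i\ne0$.
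\item If $|i|\ne|j|$, then $S(e_ie_j)\in e_je_i+\C\,e_ie_j$.
\item If $|i|=|j|$, then $S(e_ie_j)$ is a combination of vectors $e_se_t$ with $|s|=|t|$.
\end{itemize}
For a matching $\nu$, let $\xi_\nu$ be the covector that reads $e_j,e_{-j}$ at the two ends of its $j$th arc. Expand $\xi_\nu(T_\mu)$ as a state sum. In a nonzero term, resolve each crossing as follows. If the input colours differ and are exchanged, keep the crossing. If they differ and stay in place, smooth it vertically. If they agree, smooth it horizontally.

Colours are constant along the strands of the resolved diagram. Each colour on the boundary occurs there exactly twice, so the resolved diagram realizes $\nu$. If some crossing was smoothed, then $\operatorname{cr}(\nu)<\operatorname{cr}(\mu)$. Otherwise $\nu=\mu$, and there is exactly one such term, which is nonzero. The matrix $(\xi_\nu(T_\mu))$ is therefore triangular and invertible.

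It follows that $p_\mu(q^{2N-1})=0$ for all $N\ge n$. Since $q$ is not a root of unity, every $p_\mu$ is zero.\qed

\end{document}
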